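\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title{Universal optimality of tight codes in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code is \emph{tight} if it attains the linear programming bound. Cohn, Kumar, and Minton conjectured that every tight code is universally optimal. We prove this in the real, complex, and quaternionic projective spaces $K\Proj^{d-1}$ of large dimension, for all codes with at most $d^{c\sqrt d}$ points, with an explicit constant and no restriction on the degree of the polynomial that certifies tightness. In every projective space, including $\OO\Proj^2$, we show that a tight code small enough to be a simplex is a simplex, which answers a question of the same authors. Finally, we show that quaternionic analogues of SIC-POVMs exist asymptotically: in every dimension, $\HH\Proj^{d-1}$ contains weighted $2$-designs with $(2+o(1))d^2$ points, and codes with $(2-o(1))d^2$ points that meet the simplex bound up to a factor of $1+o(1)$.
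\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Linear programming bounds give upper bounds on the size of a code in a sphere or projective space, and a code that attains such a bound is called \emph{tight}. A tight code is an optimal packing. Every known tight code has a much stronger property: it is \emph{universally optimal}, meaning that it minimizes energy for every completely monotonic function of squared chordal distance. Cohn, Kumar, and Minton \cite[\S2.3]{CKM} conjectured that this is always so.

The known examples, other than the regular $600$-cell and its image in $\R\Proj^3$, have a common explanation. They are designs whose strength is about twice their number of distances. We call such configurations \emph{Delsarte codes}. They are tight by a theorem of Levenshtein \cite{Le92} and universally optimal by a theorem of Cohn and Kumar \cite{CK}. The difficulty in the conjecture is that tightness may be certified by a polynomial of unexpectedly high degree, as it is for the $600$-cell. Such a polynomial need not give enough information about design strength. Cohn and Zhao \cite{CZ} explain, in the setting of error-correcting codes, why one should not expect the conjecture to follow formally from linear programming duality.

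In this paper we rule out such certificates over a wide range of sizes. Throughout, $K$ is $\R$, $\C$, $\HH$, or $\OO$, with $d=3$ if $K=\OO$, and
\[
a=\frac{\dim_\R K}{2},\qquad b=a(d-1),\qquad D=d+ad(d-1).
\]
Thus $K\Proj^{d-1}$ has real dimension $2b$, and a regular simplex in it has at most $D$ points. Our results are as follows.

\begin{enumerate}
\item If $b\ge100$, then every tight code in $K\Proj^{d-1}$ with at most
\[
\big(\sqrt b/6\big)^{\lfloor\sqrt b\rfloor}
\]
points is a Delsarte code, and hence is universally optimal (Theorem~\ref{thm:main}). For comparison, the infinite families of tight codes of unbounded dimension listed in \cite{CKM} have $O(d^2)$ points. In high dimensions it follows that every tight code with at most $\sqrt b/5$ distances is universally optimal (Corollary~\ref{cor:few}).

\item For every $K$ and $d$, a tight code with between $d$ and $D$ points is a tight simplex (Theorem~\ref{thm:simplex}). This answers the question raised in \cite[\S2.3]{CKM}. The obstruction found there for five points in $\R\Proj^2$ turns out to be the only case needing a different argument.

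\item The numerical evidence in \cite{CKM} suggests that tight $2$-designs, which have $2d^2-d$ points, are rare in $\HH\Proj^{d-1}$. We show that there is no obstruction at leading order. The smallest weighted $2$-design has $(2+o(1))d^2$ points, and the simplex bound is asymptotically sharp for codes of size up to $(2-o(1))d^2$, provided the size grows faster than $d$ (Theorem~\ref{thm:quat} and Corollary~\ref{cor:quat}).
\end{enumerate}

The first result falls short of the full conjecture. We prove nothing about larger codes, or about spheres of large dimension, and we do not complete the classification of tight codes in $\OO\Proj^2$ predicted in \cite{CKM}.

Our starting point is Levenshtein's quadrature formula and the \emph{test functions} of Boyvalenkov, Danev, and Bumova \cite{BDB}, which were extended to projective spaces in \cite{BD,Le98}. There is one test function for each degree, and Levenshtein's bound is the optimum of the linear program precisely when all of them are nonnegative. Earlier work used them mainly to find improvements, or to settle individual cases by reducing to finitely many degrees \cite{BDHSS}. At the other extreme, Salmon \cite{Sa} has recently determined the exponential growth rate of the linear program on spheres at a fixed angle. We need the sign of every test function, uniformly in the dimension and the size of the code. The key observation is that a test function is positive whenever the zeros of the corresponding Jacobi polynomial have sum less than $1$. This covers all degrees up to $\sqrt b$, and a direct estimate covers the rest.

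In \S\ref{sec:lp} we fix notation and reduce the first two results to the positivity of test functions. We treat high dimensions in \S\ref{sec:high} and the simplex range in \S\ref{sec:simplex}. The quaternionic construction, which is independent of the rest, is in \S\ref{sec:explicit}.

\section{Linear programming bounds and Levenshtein's quadrature}\label{sec:lp}

\subsection{Zonal spherical functions}

We identify points of $K\Proj^{d-1}$ with projection matrices of trace $1$, and we call $t=\langle\Pi,\Pi'\rangle\in[0,1]$ the \emph{inner product} of two points. For unit vectors $x,x'$ over an associative $K$, it equals $|\langle x,x'\rangle|^2$. The inner product of two uniformly random points has the beta distribution $\mu$ with parameters $(a,b)$, whose density is proportional to $t^{a-1}(1-t)^{b-1}$.

The zonal spherical functions are the orthogonal polynomials for $\mu$. Normalized by $C_k(1)=1$, they are
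\begin{equation}\label{eq:jacobi}
C_k(t)=(-1)^k\frac{(a)_k}{(b)_k}\,F_k(t),\qquad F_k(t)={}_2F_1(-k,\,k+a+b-1;\,a;\,t),
\end{equation}
where $(a)_k$ is the rising factorial. They satisfy
\begin{equation}\label{eq:ode}
t(1-t)C_k''+\big(a-(a+b)t\big)C_k'+k(k+a+b-1)C_k=0.
\end{equation}
The zeros of $C_k$ lie in $(0,1)$, and the two leading coefficients in \eqref{eq:jacobi} show that their sum is
\begin{equation}\label{eq:sigma}
\sigma_k=\frac{k(k+a-1)}{2k+a+b-2}.
\end{equation}

\subsection{Tight codes}

Let $\sC$ be a code with $N\ge2$ points, and let $s$ be the largest inner product between distinct points of $\sC$.

\begin{definition}\label{def:tight}
The code $\sC$ is \emph{tight} if there is a polynomial $f=\sum_kf_kC_k$ such that $f_0>0$, all $f_k\ge0$, $f\le0$ on $[0,s]$, and $f(1)=Nf_0$.
\end{definition}

We use three facts from \cite[\S2]{CKM}. First, such an $f$ vanishes at every inner product between distinct points of $\sC$; in particular $f(s)=0$. Second, a tight code minimizes $s$ given $N$ and maximizes $N$ given $s$. Third, every code satisfies the simplex bound
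\begin{equation}\label{eq:welch}
s\ge\alpha:=\frac{N-d}{d(N-1)},
\end{equation}
and equality forces all inner products to equal $\alpha$. In that case the code is a \emph{tight simplex}. By the second fact, a tight code with $N\le d$ consists of $d$ orthogonal points.

\begin{definition}
A code with $m$ distinct inner products is a \emph{Delsarte code} if it is a $(2m-1)$-design, or if $0$ is one of its inner products and it is a $(2m-2)$-design.
\end{definition}

Every Delsarte code is universally optimal \cite[Theorem~8.2]{CK}.

\subsection{Test functions}

We need the following form of Levenshtein's theory, in which the parameter is the size of the code rather than its distance.

\begin{theorem}[Levenshtein {\cite{Le92}, \cite[\S5]{Le98}}]\label{thm:lev}
For each $N>d$ there are an integer $e\ge1$, a number $\varepsilon\in\{0,1\}$, nodes $0<t_1<\dots<t_e<1$, and positive weights $\rho_0,\dots,\rho_e$ with the following properties, where $\tau=2e-1+\varepsilon$.
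\begin{enumerate}
\item The functional
\[
E(g)=\frac{g(1)}{N}+\varepsilon\rho_0\,g(0)+\sum_{i=1}^e\rho_i\,g(t_i)-\int g\,d\mu
\]
vanishes on all polynomials of degree at most $\tau$.
\item The node $t_e$ is at most the largest zero of the orthogonal polynomial of degree $e$ for the measure $d\nu=t^\varepsilon(1-t)\,d\mu$.
\item Every $N$-point code has $s\ge t_e$, and a code with $s=t_e$ is a Delsarte code.
\end{enumerate}
If $d<N\le D$, then $e=1$, $\varepsilon=0$, and $t_1=\alpha$.
\end{theorem}

The numbers $E(C_k)$ are the test functions. We write
\[
\pi(t)=\prod_{i=1}^e(t-t_i),\qquad W(t)=t^\varepsilon\pi(t)^2,
\]
so that $W$ is monic of degree $\tau+1$. The next two statements are versions of standard facts \cite{BDB,Le98}. We prove them in the form we need.

\begin{lemma}\label{lem:first}
We have $E(W)\ge0$, and hence $E(C_{\tau+1})\ge0$.
\end{lemma}

\begin{proof}
Let $p_0,p_1,\dots$ be the monic orthogonal polynomials for $\nu$. For every polynomial $u$,
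\[
E\big((t-1)t^\varepsilon\pi u\big)=\int\pi u\,d\nu.
\]
This vanishes when $\deg u\le e-2$, so $\pi=p_e+\gamma p_{e-1}$ for some $\gamma$. At the largest zero of $p_e$ we have $p_{e-1}>0$ by interlacing, and $\pi\ge0$ by Theorem~\ref{thm:lev}(2). Thus $\gamma\ge0$. The functional $E$ takes the same value on all monic polynomials of degree $\tau+1$. Taking $u=p_{e-1}$ shows that this value is $\gamma\int p_{e-1}^2\,d\nu\ge0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $E(C_k)>0$ for all $k\ge\tau+2$, then every tight $N$-point code has $s=t_e$.
\end{proposition}

\begin{proof}
Let $f$ be as in Definition~\ref{def:tight}. Since $\int f\,d\mu=f_0=f(1)/N$,
\[
\sum_{k>\tau}f_kE(C_k)=E(f)=\varepsilon\rho_0f(0)+\sum_{i=1}^e\rho_if(t_i).
\]
Each term on the left is nonnegative. Each term on the right is nonpositive, because $t_e\le s$. So all the terms vanish. Hence $\deg f\le\tau+1=2e+\varepsilon$, and $f$ vanishes at each $t_i$, and also at $0$ if $\varepsilon=1$.

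Suppose $s>t_e$. Then each $t_i$ is interior to an interval on which $f\le0$, so it is at least a double zero. Together with the zero at $s$, this gives $f$ at least $2e+\varepsilon+1$ zeros. That is impossible, since $f\ne0$.
\end{proof}

\section{Tight codes in high dimensions}\label{sec:high}

\subsection{Low degrees}

For a multiset $Y$ of real numbers, let $p[Y]$ denote the divided difference of a polynomial $p$ at $Y$.

\begin{lemma}\label{lem:divdiff}
Let $p$ be a monic polynomial of degree $k$ whose zeros are positive and have sum less than $1$. Let $Y$ be a multiset of at most $k+1$ nonnegative numbers, one of which is $1$. Then $p[Y]>0$.
\end{lemma}

\begin{proof}
Write $p(t)=\sum_{i=0}^k(-1)^ic_it^{k-i}$, where $c_i>0$ is the $i$th elementary symmetric function of the zeros. Then $c_{i+1}\le c_1c_i<c_i$.

Let $h_l$ be the complete homogeneous symmetric polynomial of degree $l$ evaluated at $Y$. The divided difference of $t^j$ at $Y$ is $h_{j+1-|Y|}$, where $h_l=0$ for $l<0$. With $r=k+1-|Y|$, we obtain
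\[
p[Y]=\sum_{i=0}^r(-1)^ic_ih_{r-i}.
\]
Because $Y$ is nonnegative and contains $1$, we have $h_l\ge h_{l-1}\ge1$ for $l\ge1$. The positive numbers $c_ih_{r-i}$ therefore strictly decrease with $i$, and their alternating sum is positive.
\end{proof}

\begin{proposition}\label{prop:low}
If $k\ge\tau+2$ and $(k-1)(k+a-2)<b$, then $E(C_k)>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:sigma}, the second hypothesis says that $\sigma_k<1$. Let $p$ be the monic polynomial proportional to $C_k$; the constant of proportionality is positive. Let $Z$ be the multiset of the $\tau+1$ zeros of $W$. Newton's interpolation formula gives
\[
p(t)=H(t)+p[Z,1]\,W(t)+p[Z,1,t]\,W(t)(t-1)
\]
with $\deg H\le\tau$. The last term vanishes at $1$ and at all the other quadrature nodes. Hence
\[
E(p)=p[Z,1]\,E(W)+\int p[Z,1,t]\,W(t)(1-t)\,d\mu(t).
\]
Both divided differences are positive by Lemma~\ref{lem:divdiff}, and $E(W)\ge0$ by Lemma~\ref{lem:first}. So $E(p)>0$.
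\end{proof}

\subsection{High degrees}

In this subsection we assume
\begin{equation}\label{eq:range}
b\ge100,\qquad n=\lfloor\sqrt b\rfloor,\qquad d<N\le\big(\sqrt b/6\big)^n.
\end{equation}
In particular $K\ne\OO$, so $a\le2$. We first show that all the nodes $t_i$ are close to $0$.

\begin{lemma}\label{lem:nodes}
Under \eqref{eq:range}, we have $t_e\le4.2\,n/b$.
\end{lemma}

\begin{proof}
If $\tau\ge n$, then $E(t^n)=0$ gives
\[
\frac1N\le\int t^n\,d\mu=\frac{(a)_n}{(a+b)_n}\le\Big(\frac{n+1}{b}\Big)^n<\Big(\frac6{\sqrt b}\Big)^n,
\]
contrary to \eqref{eq:range}. Thus $\tau\le n-1$ and $e\le n/2$.

The measure $\nu$ is proportional to the beta distribution with parameters $A=a+\varepsilon\le3$ and $b+1$. Put $S=A+b+1$. Let $x$ be the largest zero of $p_e$, and let $g$ be the multiple of $p_e(t)/(t-x)$ with $\int g^2\,d\nu=1$. Orthogonality gives $\int tg^2\,d\nu=x$.

Expanding $g$ in the polynomials $p_j$ and using the analogue of \eqref{eq:ode} for $\nu$, we find that
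\[
\int t(1-t)(g')^2\,d\nu\le(e-1)(e+S-2)\le0.55\,nS.
\]
Integration by parts and the Cauchy--Schwarz inequality now give
\[
Sx-A=\int(St-A)g^2\,d\nu=\int2t(1-t)gg'\,d\nu\le2\sqrt{0.55\,nSx}.
\]
Hence $\sqrt{Sx}\le2\sqrt{0.55\,n}+\sqrt3$, which is less than $2.04\sqrt n$ because $n\ge10$. Finally, $t_e\le x$ and $S>b$.
\end{proof}

\begin{proposition}\label{prop:high}
Under \eqref{eq:range}, we have $E(C_k)>0$ for all $k\ge n$.
\end{proposition}

\begin{proof}
Koornwinder's integral representation of Jacobi polynomials \cite{Ko} states that
\[
C_k(t)=\mathbb E\Big(t-(1-t)u+2i\sqrt{t(1-t)u}\,\cos\phi\Big)^k,
\]
where $u$ has the beta distribution with parameters $(a,b-a)$ and $\phi\in[0,\pi]$ is independent of $u$, with density proportional to $\sin^{2a-2}\phi$. For $a=1/2$ one takes $\cos\phi=\pm1$ with equal probability, and the formula is Laplace's integral for Gegenbauer polynomials.

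The quantity in parentheses has absolute value at most $t+(1-t)u$, which is at most $1$. For $k\ge n$ and $0\le t\le t_e$, Minkowski's inequality and Lemma~\ref{lem:nodes} therefore give
\[
|C_k(t)|^{1/n}\le\big(\mathbb E(t+u)^n\big)^{1/n}\le t_e+\Big(\frac{(a)_n}{(b)_n}\Big)^{1/n}\le\frac{4.2\,n+n+1}{b}\le\frac6{\sqrt b}.
\]
So $|C_k|\le1/N$ on $[0,t_e]$. The weights of the nodes in this interval sum to $1-1/N$, and $\int C_k\,d\mu=0$. Thus
\[
E(C_k)\ge\frac1N-\Big(1-\frac1N\Big)\frac1N>0.\qedhere
\]
\end{proof}

\subsection{Universal optimality}

\begin{theorem}\label{thm:main}
Suppose $b\ge100$. Every tight code in $K\Proj^{d-1}$ with at most $(\sqrt b/6)^{\lfloor\sqrt b\rfloor}$ points is a Delsarte code. In particular, it is universally optimal.
\end{theorem}

\begin{proof}
If $N\le d$, then the code consists of orthogonal points, so we may assume \eqref{eq:range}. Let $k\ge\tau+2$. If $k\le n$, then $(k-1)(k+a-2)\le(k-1)k<b$ and Proposition~\ref{prop:low} applies. If $k>n$, then Proposition~\ref{prop:high} applies. In both cases $E(C_k)>0$. Proposition~\ref{prop:criterion} and Theorem~\ref{thm:lev}(3) complete the proof.
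\end{proof}

\begin{corollary}\label{cor:few}
If $d$ is sufficiently large, then every tight code in $K\Proj^{d-1}$ with at most $\sqrt b/5$ distances is universally optimal.
\end{corollary}

\begin{proof}
We use the absolute bound \cite{DGS}. Suppose the inner products are $s_1,\dots,s_m$. For each point $x$ of the code, the function $y\mapsto\prod_j\big(|\langle x,y\rangle|^2-s_j|y|^2\big)$ is a real form of degree $2m$ on $K^d$ that is nonzero at $x$ and vanishes at the other points. These forms are linearly independent, so
\[
\log N\le\log\binom{2ad+2m-1}{2m}\le\Big(\frac15+o(1)\Big)\sqrt b\,\log b.
\]
The logarithm of the bound in Theorem~\ref{thm:main} is $(\frac12+o(1))\sqrt b\,\log b$.
\end{proof}

\section{Tight codes in the simplex range}\label{sec:simplex}

In this section $d\ge3$ and $d<N\le D$ unless stated otherwise. Then $\tau=1$, and
\[
N\,E(C_k)=1+(N-1)C_k(\alpha)\qquad(k\ge1).
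\]
Moreover $0<\alpha\le\alpha_1$, where $\alpha_1=a/(ad+1)$ is the value of $\alpha$ at $N=D$. To apply Proposition~\ref{prop:criterion}, we must consider all $k\ge3$.

\subsection{General estimates}

\begin{lemma}\label{lem:three}
We have $E(C_3)>0$.
\end{lemma}

\begin{proof}
The quadratic $h(t)=(1-C_3(t))/(1-t)$ is strictly convex. Since $(N-1)(1-\alpha)=N(d-1)/d$, the claim is equivalent to $h(\alpha)<d/(d-1)$. By convexity it suffices to check this inequality at $0$ and at $\alpha_1$.

At $0$ we have $h(0)=1+(a)_3/(b)_3<1+a/b=d/(d-1)$. The probability measure $\frac d{d-1}(1-t)\,d\mu$ has mean $\alpha_1$, and the integral of $h$ against it is $d/(d-1)$. So the inequality at $\alpha_1$ is Jensen's inequality.
\end{proof}

For higher degrees we use Sonin's method \cite[\S7.31]{Sz} to bound the polynomials $F_k$ from \eqref{eq:jacobi}.

\begin{lemma}\label{lem:sonin}
Let $\gamma=\max(0,\,d-4+1/a)$. For $k\ge1$ and $0\le t\le\alpha_1$,
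\[
|F_k(t)|\le\kappa:=\exp\left(\frac{a\gamma^2}{4(ad-1)(b+1)}\right).
\]
\end{lemma}

\begin{proof}
Put $\lambda=k(k+a+b-1)$ and $G=F_k^2+t(1-t)(F_k')^2/\lambda$, so that $G(0)=1$. By \eqref{eq:ode},
\[
G'=\ell(t)\,\frac{(F_k')^2}{\lambda},\qquad\text{where }\ell(t)=2(ad-1)t-(2a-1).
\]
The function $\ell(t)/t$ is nondecreasing and equals $d-4+1/a$ at $\alpha_1$. Hence the part of $[0,\alpha_1]$ on which $\ell>0$ has length $\gamma\alpha_1/(2(ad-1))$. On that part
\[
G'\le\frac{\ell(t)}{t(1-t)}\,G\le\frac{\gamma}{1-\alpha_1}\,G,
\]
and elsewhere $G'\le0$. Since $\alpha_1/(1-\alpha_1)=a/(b+1)$, we get $F_k^2\le G\le\kappa^2$.
\end{proof}

Define
\[
B_k=(N-1)\frac{(a)_k}{(b)_k}.
\]
Then $E(C_k)>0$ whenever $B_k|F_k(\alpha)|<1$. The sequence $B_k$ is decreasing, so the single inequality $\kappa B_j<1$ settles all $k\ge j$.

\subsection{Classification}

\begin{theorem}\label{thm:simplex}
Let $d\ge2$. Every tight $N$-point code in $K\Proj^{d-1}$ with $d\le N\le D$ is a tight simplex. In particular, it is universally optimal.
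\end{theorem}

\begin{proof}
If a tight $N$-point simplex exists, then every tight $N$-point code, being optimal, has $s=\alpha$ and is a tight simplex. This covers $N\in\{d,d+1\}$. It also covers $d=2$, where the space is the sphere $S^{2a}$ and $D=2a+2$. In the remaining cases, Proposition~\ref{prop:criterion} and Lemma~\ref{lem:three} show that it suffices to prove $E(C_k)>0$ for $k\ge4$.

\emph{The case $d\ge5$.} Using $N-1\le(d-1)(ad+1)$, we obtain
\begin{align*}
K=\R:&\qquad B_4\le\frac{105(d+2)}{2(d+1)(d+3)(d+5)},&\kappa&=\exp\frac{d-2}{2(d+1)},\\
K=\C:&\qquad B_4\le\frac{24}{d(d+2)},&\kappa&<\exp\frac14,\\
K=\HH:&\qquad B_4\le\frac{30}{d(2d-1)},&\kappa&<\exp\frac18.
\end{align*}
For $K=\R$, the product $\kappa B_4$ is less than $0.99$ when $d=5$, less than $0.81$ when $d=6$, and less than $\frac12\exp\frac12$ when $d\ge7$. For $K=\C$ and $K=\HH$ it is less than $0.89$ and $0.76$, respectively.

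\emph{The case $d=4$.} For $K=\R$ we have
\[
C_k(\cos^2\theta)=\frac{\sin(2k+1)\theta}{(2k+1)\sin\theta},
\]
so it suffices that $(N-1)/\sqrt{1-\alpha}<2k+1$. This holds for $k\ge4$ if $N\le9$, and for $k\ge5$ if $N=10$. In the remaining case, $1+9C_4(1/6)=10/81$.

For $K=\C$, a tight $16$-point simplex exists \cite{Za}. If $N\le15$, then $\kappa B_4\le\frac{14}{15}\exp\frac1{48}<1$.

For $K=\HH$ we have $\kappa=\exp\frac1{392}$, $B_4=5(N-1)/126$, and $B_5\le9/14$. This leaves only $k=4$ with $N=27$ or $28$, for which Table~\ref{tab:small} shows that $B_4|F_4(\alpha)|<1$.

\emph{The case $d=3$.} By \cite{CKM}, tight simplices exist for all $N$ in our range other than $N=5$ in $\R\Proj^2$, $N=5$ and $8$ in $\C\Proj^2$, $N=14$ in $\HH\Proj^2$, and $N=26$ in $\OO\Proj^2$. For $K\ne\R$ we have $\kappa=1$. For five points in $\C\Proj^2$ we have $B_4=4/5$. In the other three cases with $K\ne\R$, the values of $B_7$ are $7/8$, $13/15$, and $125/143$, and Table~\ref{tab:small} handles $k=4,5,6$.

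Finally, an optimal $5$-point code in $\R\Proj^2$ has $s=1/5$ \cite{FT}. The six diagonals of the icosahedron have the same value of $s$, so no $5$-point code is tight, as was also noted in \cite{CKM}.
\end{proof}

\begin{table}[ht]
\caption{The remaining test functions. The values of $F_k(\alpha)$ come from the finite sums \eqref{eq:jacobi} and are rounded to three places.}\label{tab:small}
\begin{tabular}{ccccrrr}
\toprule
Space & $N$ & $\alpha$ & $B_4$ & $F_4(\alpha)$ & $F_5(\alpha)$ & $F_6(\alpha)$\\
\midrule
$\C\Proj^2$ & $8$ & $5/21$ & $7/5$ & $-0.190$ & $0.223$ & $0.374$\\
$\HH\Proj^2$ & $14$ & $11/39$ & $13/7$ & $0.007$ & $0.122$ & $0.079$\\
$\OO\Proj^2$ & $26$ & $23/75$ & $175/66$ & $0.022$ & $0.036$ & $0.007$\\
$\HH\Proj^3$ & $27$ & $23/104$ & $65/63$ & $-0.024$ & &\\
$\HH\Proj^3$ & $28$ & $2/9$ & $15/14$ & $-0.021$ & &\\
\bottomrule
\end{tabular}
\end{table}

\section{An explicit construction in quaternionic projective spaces}\label{sec:explicit}

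A \emph{weighted $2$-design} is a finitely supported probability measure that integrates polynomials of degree at most $2$ in the projection matrix exactly. In $\HH\Proj^{d-1}$ it has at least $2d^2-d$ points, since otherwise the square of some nonzero linear function would vanish on it. Kantor's mutually unbiased bases \cite{Ka} come within $2d$ of this bound, but only in dimensions that are powers of $2$.

Over $\C$, Bodmann and Haas \cite{BH} constructed small weighted $2$-designs from Sidon sets, and Jasper and Mixon \cite{JM} used their method to obtain nearly tight ones in every dimension. We apply the same construction to the classical Sidon set $\{(z,z)\}\subset\F_q^\times\times\F_q$. The additional observation is that the resulting lines are permuted without fixed points by a quaternionic structure, so their number is halved in $\HH\Proj^{d-1}$.

\begin{theorem}\label{thm:quat}
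Let $q\ge5$ be an odd prime power.
\begin{enumerate}
\item If $q\ge2d+1$, then $\HH\Proj^{d-1}$ contains a weighted $2$-design with at most $q(q-1)/2+d$ points.
\item If $q\le2d+1$, then $\HH\Proj^{d-1}$ contains a code with $q(q-1)/2$ points and $s\le2q/(q-1)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $q\ge2d+1$, and choose $T\subseteq\F_q^\times$ with $T=-T$ and $|T|=n=2d$. Fix a nontrivial additive character $\psi$ of $\F_q$ and a multiplicative character $\eta$ with $\eta(-1)=-1$. The map
\[
(Jx)(z)=\eta(z)\,\overline{x(-z)}
\]
is antiunitary on $\C^T$ and satisfies $J^2=-1$. It makes $\C^T$ into $\HH^d$, and the inner product of the quaternionic lines through unit vectors $x$ and $y$ is
\begin{equation}\label{eq:quatip}
|\langle x,y\rangle_\C|^2+|\langle Jx,y\rangle_\C|^2.
\end{equation}
For each multiplicative character $\chi$ and each $c\in\F_q$, put
\[
x_{\chi,c}(z)=\chi(z)\psi(cz)/\sqrt n.
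\]
Then $Jx_{\chi,c}=\chi(-1)\,x_{\eta\bar\chi,c}$. We always have $\eta\bar\chi\ne\chi$, because $\chi(-1)^2=1$. So these $q(q-1)$ vectors lie on at most $q(q-1)/2$ quaternionic lines. Likewise, the $n$ coordinate vectors lie on $d$ quaternionic lines.

Consider the monomial $x(z_1)x(z_2)\overline{x(z_3)x(z_4)}$. Its average over the vectors $x_{\chi,c}$ is $1/n^2$ if $z_1z_2=z_3z_4$ and $z_1+z_2=z_3+z_4$, that is, if $\{z_1,z_2\}=\{z_3,z_4\}$ as multisets. Otherwise the average is $0$. Give these vectors total weight $n/(n+1)$, and give the coordinate vectors total weight $1/(n+1)$. The nonzero averages become $1/(n(n+1))$ for $z_1\ne z_2$ and $2/(n(n+1))$ for $z_1=z_2$. These are the averages over the unit sphere. On that sphere, a polynomial of degree at most $2$ in the quaternionic projection matrix is a linear combination of such monomials. This proves (1).

For (2), take $T=\F_q^\times$. The complex inner product of two distinct vectors $x_{\chi,c}$ is $1/(q-1)$ times a Gauss sum, possibly degenerate, of absolute value at most $\sqrt q$. By \eqref{eq:quatip}, lines coming from different $J$-orbits have inner product at most $2q/(q-1)^2<1$. This gives the required code in $\HH\Proj^{(q-3)/2}\subseteq\HH\Proj^{d-1}$.
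\end{proof}

\begin{corollary}\label{cor:quat}
The smallest weighted $2$-design in $\HH\Proj^{d-1}$ has $2d^2+O(d^{1.525})$ points. There is also a constant $C$ such that if $N/d\to\infty$ and $N\le2d^2-Cd^{1.525}$, then an optimal $N$-point code in $\HH\Proj^{d-1}$ has $s=(1+o(1))/d$.
\end{corollary}

\begin{proof}
There are primes on both sides of $2d+1$ within distance $O(d^{0.525})$ \cite{BHP}. Apply Theorem~\ref{thm:quat} to these primes, and pass to a subset of the code if necessary. The matching lower bounds are $2d^2-d$ for designs and \eqref{eq:welch} for codes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. \textbf{83} (2001), 532--562.

\bibitem{BH} B.~G. Bodmann and J.~Haas, \emph{Achieving the orthoplex bound and constructing weighted complex projective $2$-designs with Singer sets}, Linear Algebra Appl. \textbf{511} (2016), 54--71.

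\bibitem{BD} P.~Boyvalenkov and D.~Danev, \emph{On linear programming bounds for codes in polynomial metric spaces}, Problems Inform. Transmission \textbf{34} (1998), 108--120.

\bibitem{BDB} P.~Boyvalenkov, D.~Danev, and S.~Bumova, \emph{Upper bounds on the minimum distance of spherical codes}, IEEE Trans. Inform. Theory \textbf{42} (1996), 1576--1581.

\bibitem{BDHSS} P.~Boyvalenkov, P.~Dragnev, D.~Hardin, E.~Saff, and M.~Stoyanova, \emph{Universal lower bounds for potential energy of spherical codes}, Constr. Approx. \textbf{44} (2016), 385--415.

\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CKM} H.~Cohn, A.~Kumar, and G.~Minton, \emph{Optimal simplices and codes in projective spaces}, Geom. Topol. \textbf{20} (2016), 1289--1357. arXiv:1308.3188.

\bibitem{CZ} H.~Cohn and Y.~Zhao, \emph{Energy-minimizing error-correcting codes}, IEEE Trans. Inform. Theory \textbf{60} (2014), 7442--7450.

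\bibitem{DGS} P.~Delsarte, J.-M. Goethals, and J.~J. Seidel, \emph{Bounds for systems of lines, and Jacobi polynomials}, Philips Res. Rep. \textbf{30} (1975), 91--105.

\bibitem{FT} L.~Fejes T\'oth, \emph{Distribution of points in the elliptic plane}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 437--440.

\bibitem{JM} J.~Jasper and D.~G. Mixon, \emph{Nearly tight weighted $2$-designs in complex projective spaces of every dimension}, preprint, 2025.

\bibitem{Ka} W.~M. Kantor, \emph{Quaternionic line-sets and quaternionic Kerdock codes}, Linear Algebra Appl. \textbf{226--228} (1995), 749--779.

\bibitem{Ko} T.~Koornwinder, \emph{Jacobi polynomials, II. An analytic proof of the product formula}, SIAM J. Math. Anal. \textbf{5} (1974), 125--137.

\bibitem{Le92} V.~I. Levenshtein, \emph{Designs as maximum codes in polynomial metric spaces}, Acta Appl. Math. \textbf{29} (1992), 1--82.

\bibitem{Le98} V.~I. Levenshtein, \emph{Universal bounds for codes and designs}, in Handbook of Coding Theory, North-Holland, Amsterdam, 1998, pp.~499--648.

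\bibitem{Sa} A.~Salmon, \emph{The rate of the Delsarte bound for binary codes and spheres}, preprint, 2026. arXiv:2610.21263.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, fourth edition, Amer. Math. Soc., Providence, RI, 1975.

\bibitem{Za} G.~Zauner, \emph{Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie}, Ph.D. thesis, University of Vienna, 1999.

\end{thebibliography}

\end{document}
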